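\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\dotp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RVU}{\texttt{RVU}}
\newcommand{\opt}{\textsc{Opt}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}

\title{A Short Proof of Fast Convergence for Regularized Learning in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Syrgkanis, Agarwal, Luo and Schapire proved that regularized learning with recency bias approaches approximate efficiency at rate $O(T^{-1})$, and coarse correlated equilibria at rate $O(T^{-3/4})$, in every normal form game. We give a short, self-contained proof for the same class of algorithms, with equal or better constants. Its only regret calculation is one summation by parts, for optimistic Follow the Regularized Leader. Optimistic Mirror Descent is the same algorithm with perfectly predicted dummy rounds inserted, so it needs no analysis of its own. For robustness against adversaries, we replace the doubling trick by a single switch, which also removes the logarithmic losses.
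\end{abstract}

\section{Introduction}

Why should selfish learners fare better against one another than against an adversary? The intuitive answer is that a player's utilities change only when the other players move, and that a good learner earns something each time it moves. Summed over the players, these gains ought to cover the cost of the changes. It is natural to ask for a proof that is about as short as this explanation.

The setting is that of decentralized no-regret dynamics, where the worst-case average regret is of order $1/\sqrt T$. Daskalakis et al.~\cite{DDK} were the first to beat this rate, in two-player zero-sum games. Rakhlin and Sridharan~\cite{RS13b} did so with Optimistic Mirror Descent (OMD)~\cite{Chiang,RS13a}. Syrgkanis et al.~\cite{SALS} then treated arbitrary games. They isolated a regret inequality, the \RVU\ property, under which the sum of the players' regrets stays bounded, and they established it for OMD and for optimistic Follow the Regularized Leader (OFTRL) with any strongly convex regularizer. Individual regret has since been reduced to polylogarithmic~\cite{DFG} and recently to constant~\cite{ALM,HaLuo,LFO,MORM}. Those results concern particular regularizers or redesigned dynamics, and do not cover the class of~\cite{SALS}.

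Deducing fast rates from the \RVU\ property is brief already in~\cite{SALS}. The work lies in establishing the property and in making the algorithms robust. There, OMD is handled by a theorem imported from~\cite{RS13b}. OFTRL is handled by an induction over an auxiliary sequence together with a stability lemma, and robustness by a doubling schedule. The shortest later treatment of OFTRL that we know is Orabona's~\cite[Section 7.12]{Orabona}; see also~\cite{JGS}. It dispenses with the auxiliary sequence by absorbing the prediction into a time-varying regularizer and invoking a general regret equality for FTRL. OMD still receives a separate analysis. Yu and Zhao~\cite{YuZhao} give a simple route to the \RVU\ property, but it alters the feedback, and hence the algorithm.

\paragraph{Contributions.}
We prove the convergence theorems of~\cite{SALS} and all their instantiations (Theorems 4 and 11, Propositions 5, 7, 9 and 10, and Corollaries 6, 8 and 12 there), without using any earlier regret bound. We also obtain the two robustness guarantees (Corollaries 15 and 16 there). The argument is simpler in three places.

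First, we regard the comparator as the player's move in round $T+1$. The regret then \emph{equals} the sum of the player's steps, each paired with the cumulative utility, and one inequality per step finishes the proof. No auxiliary sequence, time-varying regularizer or general FTRL theorem is needed. The resulting bound is known~\cite{SALS,Orabona}. The identity is used for Follow the Leader by Huang et al.~\cite[Proposition 3.1]{HLGS}, and Mart\'inez-Rubio and Pokutta~\cite[Appendix B]{MP} take the comparator as last iterate for a form of optimistic mirror descent.

Second, we dispense with the regret analysis of OMD. We show that OMD is a run of OFTRL of twice the length, whose extra rounds are predicted perfectly and have nonnegative regret. Feeding normal vectors to FTRL in order to imitate mirror descent is an idea of McMahan~\cite{McMahan}, used with optimism in~\cite{MI}. Here it transfers the whole \RVU\ inequality, negative term included.

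Third, a player becomes robust by switching once to a worst-case algorithm when its utilities have varied too much. Such switches appear in~\cite{AFKLLS,SPF}, where a bound on the players' movement shows that they never occur in self-play. The \RVU\ property alone gives no such bound. We observe that none is needed, because the movement that triggers the first switch pays for everything that follows. To our knowledge this argument is new. Adaptive step sizes give guarantees without logarithms for particular algorithms~\cite{HAM}, whereas this reduction is black-box.

\section{The Repeated Game and Its Dynamics}

There are $n\ge2$ players. Player $i$ has a set $S_i$ of $d$ strategies and a utility function $u_i:S_1\times\dots\times S_n\to[0,1]$, whose expectation under a profile $\vec w$ of independent mixed strategies is $U_i(\vec w)$. In round $t=1,\dots,T$, player $i$ chooses $\vec w_i^t$ in the simplex $\Delta=\Delta(S_i)$ and observes the vector $\vec u_i^t=(U_i(x,\vec w_{-i}^t))_{x\in S_i}$. Each algorithm also has an initial strategy $\vec w_i^0$, and $\vec u_i^0$ is the utility vector at the profile $\vec w^0$.\footnote{This convention is implicit in the $t=1$ terms of~\cite{SALS}. Taking $\vec u_i^0=0$ instead adds at most $1$ to the right side of~\eqref{eq:VP}, and so at most $\beta$ per player to the bounds of Section~\ref{sec:fast}. Against an adversary, $\vec u_i^0$ is any vector in $[0,1]^d$.} We omit the index $i$ when discussing a single player.

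\paragraph{No-regret dynamics.} The regret of player $i$ is
\[
r_i(T)=\max_{\vec w^*\in\Delta}\sum_{t=1}^T\dotp{\vec w^*-\vec w_i^t}{\vec u_i^t}.
\]
By definition, the time average of the distributions of play is an $\varepsilon$-coarse correlated equilibrium as soon as $r_i(T)\le\varepsilon T$ for all $i$.

\paragraph{Approximate efficiency.} Let $W=\sum_iU_i$ be the social welfare and $\opt$ its maximum. Regret controls welfare in the following games.

\begin{defn}[Smooth game~\cite{Roughgarden}]
For $\lambda,\mu\ge0$, a game is $(\lambda,\mu)$-smooth if some pure profile $\vec s^*$ satisfies $\sum_iu_i(s_i^*,\vec s_{-i})\ge\lambda\opt-\mu W(\vec s)$ for every pure profile $\vec s$.
\end{defn}

\begin{proposition}[\cite{Roughgarden}]\label{prop:smooth}
Any play of a $(\lambda,\mu)$-smooth game satisfies
\[
\frac1T\sum_{t=1}^TW(\vec w^t)\ \ge\ \frac{\lambda}{1+\mu}\opt-\frac{1}{(1+\mu)T}\sum_ir_i(T).
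\]
\end{proposition}

The one-line proof is recalled in the appendix. Thus a constant bound on $\sum_ir_i(T)$ gives convergence at rate $O(1/T)$.

\section{Fast Convergence to Efficiency and Equilibrium}\label{sec:fast}

Given a norm $\|\cdot\|$ with dual $\|\cdot\|_*$, define a player's \emph{variation} and \emph{movement} by
\[
V(T)=\sum_{t=1}^T\|\vec u^t-\vec u^{t-1}\|_*^2,\qquad P(T)=\sum_{t=1}^T\|\vec w^t-\vec w^{t-1}\|^2 .
\]

\begin{defn}[\RVU\ property~\cite{SALS}]
An algorithm has the \RVU\ property with parameters $\alpha,\beta>0$ and $\gamma\ge0$ if, for every $T$ and every sequence of utilities,
\begin{equation}\label{eq:rvu}
r(T)\le\alpha+\beta V(T)-\gamma P(T).
\end{equation}
\end{defn}

Propositions~\ref{prop:oftrl}, \ref{prop:lag} and~\ref{prop:omd} below hold for any norm. In all statements about games, the norm is $\|\cdot\|_1$ and its dual is $\|\cdot\|_\infty$. The players may use different algorithms and regularizers, as long as the constants are common.

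\subsection{Convergence of Social Welfare}

\begin{theorem}\label{thm:social}
If every player's algorithm has the \RVU\ property with $\beta\le4\gamma/(n-1)^2$, then $\sum_ir_i(T)\le n\alpha$.
\end{theorem}

\begin{proof}
Each entry of $\vec u_i$ is linear in each opponent's strategy $\vec w_j$, with coefficients in $[0,1]$. The entries of $\vec w_j^t-\vec w_j^{t-1}$ sum to zero, so updating $\vec w_j$ alone changes $\vec u_i$ by at most $\frac12\|\vec w_j^t-\vec w_j^{t-1}\|_1$ in each entry. Updating the opponents one at a time gives $\|\vec u_i^t-\vec u_i^{t-1}\|_\infty\le\frac12\sum_{j\ne i}\|\vec w_j^t-\vec w_j^{t-1}\|_1$. By Cauchy--Schwarz, any play of any length $T$ therefore satisfies
\begin{equation}\label{eq:VP}
V_i(T)\le\frac{n-1}{4}\sum_{j\ne i}P_j(T).
\end{equation}
Hence $\beta\sum_iV_i(T)\le\gamma\sum_iP_i(T)$. Now add~\eqref{eq:rvu} over the players.
\end{proof}

\noindent\textbf{Remark:} This is the cancellation of~\cite{SALS}, where the hypothesis is $\beta\le\gamma/(n-1)^2$. Updating one player at a time, as their appendix does for continuous games, avoids the cited inequality for product measures.

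We turn to the main task, which is to show that the algorithms satisfy~\eqref{eq:rvu}.

\subsubsection{Optimistic Follow the Regularized Leader}

Fix a step size $\eta>0$ and a continuous, $1$-strongly convex\footnote{That is, $\mR((1-s)\vec w+s\vec x)\le(1-s)\mR(\vec w)+s\mR(\vec x)-\frac{s(1-s)}2\|\vec x-\vec w\|^2$ for $s\in[0,1]$. The midpoint definition in~\cite{SALS} gives this for $s=2^{-k}$ by induction, and only these values are needed.} regularizer $\mR$ on $\Delta$. Let $R=\max\mR-\min\mR$ and
\[
Q(\vth)=\argmax_{\vec w\in\Delta}\ \dotp{\vec w}{\vth}-\mR(\vec w)/\eta .
\]
If $\vec w=Q(\vth)$, then for all $\vec x\in\Delta$,
\begin{equation}\label{eq:opt}
\dotp{\vec x-\vec w}{\vth}\le\frac{\mR(\vec x)-\mR(\vec w)}{\eta}-\frac{\|\vec x-\vec w\|^2}{2\eta}.
\end{equation}
To see this, compare the objective at $\vec w$ and at $(1-s)\vec w+s\vec x$, divide by $s$, and let $s\to0$.

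Write $\vec c^t=\vec u^1+\dots+\vec u^t$ for the cumulative utility, with $\vec c^0=0$. Given predictions $\vec M^t$, OFTRL starts from $\vec w^0=Q(0)$ and plays $\vec w^t=Q(\vec c^{t-1}+\vec M^t)$.

\begin{proposition}\label{prop:oftrl}
For arbitrary vectors $\vec u^t,\vec M^t\in\mathbb R^d$ and every $\vec w^*\in\Delta$, OFTRL satisfies
\[
\sum_{t=1}^T\dotp{\vec w^*-\vec w^t}{\vec u^t}\le\frac R\eta+\eta\sum_{t=1}^T\|\vec u^t-\vec M^t\|_*^2-\frac{P(T)}{4\eta}.
\]
\end{proposition}

\begin{proof}
Set $\vec w^{T+1}:=\vec w^*$. Let $\vec v^t=\vec w^{t+1}-\vec w^t$ be the steps, and $\vec e^t=\vec u^t-\vec M^t$ the prediction errors, with $\vec e^0=0$. Then $\vec w^*-\vec w^t=\vec v^t+\dots+\vec v^T$ and $\vec w^t=Q(\vec c^t-\vec e^t)$ for $0\le t\le T$. Exchange the order of summation, and apply~\eqref{eq:opt} with $\vec w=\vec w^t$ and $\vec x=\vec w^{t+1}$:
\[
\sum_{t=1}^T\dotp{\vec w^*-\vec w^t}{\vec u^t}
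=\sum_{t=0}^T\dotp{\vec v^t}{\vec c^t}
\le\sum_{t=0}^T\left(\frac{\mR(\vec w^{t+1})-\mR(\vec w^t)}{\eta}+\dotp{\vec v^t}{\vec e^t}-\frac{\|\vec v^t\|^2}{2\eta}\right).
\]
The first terms telescope to at most $R/\eta$. For the others, use $\dotp{\vec v^t}{\vec e^t}\le\eta\|\vec e^t\|_*^2+\|\vec v^t\|^2/(4\eta)$ and $\sum_{t=0}^T\|\vec v^t\|^2\ge P(T)$.
\end{proof}

\paragraph{One-step recency bias:} For $\vec M^t=\vec u^{t-1}$, the proposition is exactly the \RVU\ property with $\alpha=R/\eta$, $\beta=\eta$ and $\gamma=1/(4\eta)$. With Theorem~\ref{thm:social}, this completes the proof of the $O(1/T)$ rate for that algorithm. We set $L=1$ for this predictor.

\paragraph{Windowed and discounted recency bias:} The other two predictors of~\cite{SALS} are averages of past utilities, and only their mean lag matters. Put $\vec u^\tau=\vec u^0$ for $\tau<0$.

\begin{proposition}\label{prop:lag}
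We have $\sum_{t=1}^T\|\vec u^t-\vec M^t\|_*^2\le L^2V(T)$, where
\[
L=\frac{H+1}2\ \text{ if }\ \vec M^t=\frac1H\sum_{\tau=t-H}^{t-1}\vec u^\tau,\qquad
L=\frac1{1-\delta}\ \text{ if }\ \vec M^t=\frac{\sum_{\tau=0}^{t-1}\delta^{-\tau}\vec u^\tau}{\sum_{\tau=0}^{t-1}\delta^{-\tau}},\quad 0<\delta<1.
\]
\end{proposition}

The proof is one use of Cauchy--Schwarz, given in the appendix. So all three variants have the \RVU\ property with $\beta=\eta L^2$ and the same $\alpha,\gamma$. The values of $\beta$ in~\cite{SALS} are $\eta H^2$ and $\eta/(1-\delta)^3$.

\begin{corollary}
If all players run OFTRL with one of these predictors and $\eta\le1/(L(n-1))$, then $\sum_ir_i(T)\le nR/\eta$. At the largest step size this is $Ln(n-1)R$.
\end{corollary}

\subsubsection{Optimistic Mirror Descent}

Let $D_\mR$ be the Bregman divergence of $\mR$ and $\Phi(\vec u,\vec g)=\argmax_{\vec w\in\Delta}\,\eta\dotp{\vec w}{\vec u}-D_\mR(\vec w,\vec g)$. OMD starts from $\vec w^0=\vec g^0=\argmin\mR$ and sets
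\[
\vec w^t=\Phi(\vec M^t,\vec g^{t-1}),\qquad\vec g^t=\Phi(\vec u^t,\vec g^{t-1}).
\]
As this definition requires, $\mR$ is differentiable at the points $\vec g^t$. Replacing $\mR$ by $D_\mR(\cdot,\vec g^0)$ does not change the algorithm. So we take $\nabla\mR(\vec g^0)=0$ and $R=\max D_\mR(\cdot,\vec g^0)$, which is the constant of~\cite{SALS}.

\begin{proposition}\label{prop:omd}
OMD satisfies the bound of Proposition~\ref{prop:oftrl} with $P(T)/(8\eta)$ in place of $P(T)/(4\eta)$. In particular, with the predictors above it has the \RVU\ property with $\alpha=R/\eta$, $\beta=\eta L^2$ and $\gamma=1/(8\eta)$.
\end{proposition}

\begin{proof}
Let $\vth^t=\nabla\mR(\vec g^t)/\eta$, so that $\vth^0=0$ and $\Phi(\vec u,\vec g^t)=Q(\vth^t+\vec u)$. Since $\Phi(0,\vec g^t)=\vec g^t$,
\begin{equation}\label{eq:omd}
\vec w^t=Q(\vth^{t-1}+\vec M^t),\qquad\vec g^t=Q(\vth^{t-1}+\vec u^t)=Q(\vth^t).
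\end{equation}
Put $\vec z^t=\vth^t-\vth^{t-1}-\vec u^t$, and run OFTRL for $2T$ rounds with
\[
\text{utilities }\ \vec u^1,\vec z^1,\dots,\vec u^T,\vec z^T\qquad\text{and predictions }\ \vec M^1,\vec z^1,\dots,\vec M^T,\vec z^T .
\]
The cumulative utility after $2t$ rounds is $\vth^t$, so by~\eqref{eq:omd} this run plays $\vec w^1,\vec g^1,\dots,\vec w^T,\vec g^T$. Apply Proposition~\ref{prop:oftrl} to it. The inserted rounds have no prediction error. They can also be dropped from the left side, because $\dotp{\vec w^*-\vec g^t}{\vec z^t}\ge0$ is the first-order optimality condition for $\vec g^t=Q(\vth^{t-1}+\vec u^t)$. Finally, the movement of the run is at least $P(T)/2$, because $\|\vec w^t-\vec w^{t-1}\|^2\le2\|\vec w^t-\vec g^{t-1}\|^2+2\|\vec g^{t-1}-\vec w^{t-1}\|^2$.
\end{proof}

\begin{corollary}
If all players run OMD with one of these predictors and $\eta\le1/(\sqrt2L(n-1))$, then $\sum_ir_i(T)\le nR/\eta$. At the largest step size this is $\sqrt2Ln(n-1)R$.
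\end{corollary}

\subsection{Convergence of Individual Utilities}

Call an algorithm \emph{$\kappa$-stable} if $\|\vec w^{t+1}-\vec w^t\|\le\kappa$ for all $t\ge0$.

\begin{theorem}\label{thm:individual}
If every player's algorithm has the \RVU\ property and is $\kappa$-stable, then $r_i(T)\le\alpha+\beta\kappa^2(n-1)^2T/4$ for every $i$.
\end{theorem}

\begin{proof}
Insert $P_j(T)\le\kappa^2T$ in~\eqref{eq:VP}, and the result in~\eqref{eq:rvu}.
\end{proof}

Both algorithms are $2\eta$-stable. Indeed, adding~\eqref{eq:opt} for the pair $Q(\vth),Q(\vth')$ in both orders gives $\|Q(\vth)-Q(\vth')\|\le\eta\|\vth-\vth'\|_*$. To pass from $\vec w^t$ to $\vec w^{t+1}$, we change the argument of $Q$ first by $\vec u^t-\vec M^t$ and then by $\vec M^{t+1}$. For OMD this is read off from~\eqref{eq:omd}, and for $t=0$ only the second change occurs. Each of these vectors has $\ell_\infty$ norm at most $1$. The theorem thus gives $r_i(T)\le R/\eta+\eta^3L^2(n-1)^2T$.

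\begin{corollary}
If all players run OFTRL or OMD with one of the predictors above and $\eta=(L(n-1))^{-1/2}T^{-1/4}$, then $r_i(T)\le(R+1)\sqrt{L(n-1)}\;T^{1/4}$ for every $i$.
\end{corollary}

Play therefore approaches the coarse correlated equilibria at rate $O(T^{-3/4})$. As in~\cite{SALS}, this rate and the rate for welfare use different step sizes.

\section{Robustness Against an Adversary}

It remains to protect a player whose opponents behave arbitrarily. Let $\B$ be an algorithm with regret at most $h\ge0$ on every sequence of at most $T$ vectors in $[0,1]^d$. For example, Proposition~\ref{prop:oftrl} with $\vec M^t=0$, the entropy regularizer and $\eta=\sqrt{(\log d)/T}$ gives $h=2\sqrt{T\log d}$.

\paragraph{Black-box reduction.} Let $\A$ have the \RVU\ property, and fix a threshold $B\ge h+\beta$. The algorithm $\A'$ follows $\A$ up to and including the first round $\tau$ with $\beta V(\tau)\ge B$, and then starts $\B$ afresh. If there is no such round, we put $\tau=T$.

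\begin{theorem}\label{thm:robust}
Against any sequence of utilities in $[0,1]^d$, the algorithm $\A'$ satisfies
\begin{equation}\label{eq:robust}
r(T)\le\alpha+2B-\gamma P(\tau).
\end{equation}
Suppose that all players use the reduction, with the same $B$.
\begin{enumerate}
\item[(a)] If $\beta\le\gamma/(n-1)^2$, then $\sum_ir_i(T)\le n\alpha$.
\item[(b)] If the underlying algorithms are $\kappa$-stable and $B>\beta\kappa^2(n-1)^2T/4$, then nobody switches, and the bound of Theorem~\ref{thm:individual} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Each round adds at most $1$ to $V$, so $\beta V(\tau)\le B+\beta$. The regret is at most the sum of the regrets of the two phases, hence at most $\alpha+B+\beta-\gamma P(\tau)+h$. This gives~\eqref{eq:robust}.

If nobody reaches the threshold, Theorems~\ref{thm:social} and~\ref{thm:individual} apply unchanged. Otherwise let $k$ be a player who reaches it first, so that $\tau_k\le\tau_j$ for all $j$. By~\eqref{eq:VP},
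\[
B\le\beta V_k(\tau_k)\le\frac{\beta(n-1)}4\sum_{j\ne k}P_j(\tau_k).
\]
In case (b) this is impossible, since $P_j(\tau_k)\le\kappa^2T$. In case (a) it gives $\gamma\sum_jP_j(\tau_j)\ge4(n-1)B\ge2nB$. Adding~\eqref{eq:robust} over the players then cancels the term $2nB$.
\end{proof}

The reduction of~\cite{SALS} starts from a family $\A(\rho)$ with \RVU\ parameters $(\alpha_0/\rho,\ \rho\beta_0,\ \gamma_0/\rho)$, where $\alpha_0,\beta_0,\gamma_0>0$. We need only one member of the family.

\begin{corollary}
Take $h=2\sqrt{T\log d}$. With either of the following choices, $\A'$ has regret $O(\sqrt T)$ against any opponents.
\begin{enumerate}
\item[(a)] Let $\rho=\sqrt{\gamma_0/\beta_0}/(n-1)$ and $B=h+\rho\beta_0$. In self-play, $\sum_ir_i(T)\le n\alpha_0/\rho=O(1)$.
\item[(b)] If $\A(\rho)$ is $\kappa\rho$-stable, let $\rho=T^{-1/4}$ and $B=h+\rho\beta_0+\beta_0\kappa^2(n-1)^2T^{1/4}$. In self-play, $r_i(T)=O(T^{1/4})$ for every $i$.
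\end{enumerate}
\end{corollary}

These are the guarantees of Corollaries 15 and 16 of~\cite{SALS}, without their factors of $\log T$.

\section{Discussion}

The proof rests on two facts: the optimality inequality~\eqref{eq:opt}, summed along the player's own path, and the bound~\eqref{eq:VP} of variation by movement. Our reduction is a different algorithm from the doubling scheme of~\cite{SALS}. It recovers the rates derived from that scheme, but not the intermediate variation-dependent bounds of their Theorem 14. We have not treated the extensions in their supplement. Two questions remain.

\textbf{Unknown horizon:} Our threshold depends on $T$, as do the tunings in the robustness corollaries of~\cite{SALS}. Is there an equally simple black-box reduction that keeps the bound $n\alpha$ at all times?

\textbf{Constant individual regret:} Can the guarantees of~\cite{ALM,HaLuo,LFO,MORM} be obtained by a black-box modification of an arbitrary \RVU\ algorithm?

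\appendix

\section{Proof of Proposition~\ref{prop:smooth}}

Compare each player with $s_i^*$, and average the smoothness inequality over $\vec s\sim\vec w^t$:
\[
\sum_{t=1}^TW(\vec w^t)+\sum_ir_i(T)\ \ge\ \sum_{t=1}^T\sum_iU_i(s_i^*,\vec w_{-i}^t)\ \ge\ \lambda T\,\opt-\mu\sum_{t=1}^TW(\vec w^t).
\]
Rearranging gives the claim. \qed

\section{Proof of Proposition~\ref{prop:lag}}

Let $q_{t,k}$ be the total weight that the average $\vec M^t$ gives to rounds $t-k$ and earlier. Then
\[
\vec u^t-\vec M^t=\sum_{k\ge1}q_{t,k}\,(\vec u^{t-k+1}-\vec u^{t-k}).
\]
For the window, $q_{t,k}=q_k:=\max\{0,(H-k+1)/H\}$. For discounting, $q_{t,k}=\max\{0,(\delta^{k-1}-\delta^t)/(1-\delta^t)\}\le q_k:=\delta^{k-1}$. In both cases $\sum_kq_k=L$, so the triangle inequality and Cauchy--Schwarz give
\[
\|\vec u^t-\vec M^t\|_*^2\le L\sum_{k\ge1}q_k\,\|\vec u^{t-k+1}-\vec u^{t-k}\|_*^2 .
\]
Summing over $t\le T$ bounds the total by $L\sum_kq_kV(T)=L^2V(T)$. \qed

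\end{document}
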